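# Higher Point Functions and Non-Locality Beyond AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** String theory on the background $\mathcal M_3$, which is $AdS_3$ in the infrared and has a linear dilaton in the ultraviolet, is dual to an irrelevant deformation of a $CFT_2$. Conformal perturbation theory in this deformation is known to converge for momentum space two point functions. We extend this result to all tree level $n$ point functions of the same operators, exactly in $\alpha'$. Using the standard sewing properties of the undeformed worldsheet theory, we show that they are meromorphic in the coupling, away from a cut set by the lightest state in each channel. For $n=3$ we give the answer in closed form. We also show that the spectral density of the two point function is real, contrary to an earlier claim. Non-locality appears instead as a minimal distance. For integer level $k\ge2$, no real normalization of the operators gives a Källén–Lehmann representation that extends below $(1-1/k)\beta_H/2$, where $\beta_H$ is the inverse Hagedorn temperature. An explicit normalization attains this distance with a positive spectral density.

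## 1. Introduction

Perturbing string theory on $AdS_3$ by a bilinear of null worldsheet currents gives a background, $\mathcal M_3$, with linear dilaton asymptotics [1]. Its dual is a $CFT_2$ deformed by an operator of dimension $(2,2)$, often called single trace $T\bar T$, with coupling $\lambda$. Two point functions in this theory were computed by Asrat, Giveon, Itzhaki and Kutasov [2] and by Giribet [3]. The authors of [2] reached two conclusions:

1. In momentum space, the expansion in $\lambda$ has a non-zero radius of convergence. The two point function can therefore be recovered by flowing up the renormalization group (RG).
2. The spectral density turns complex above a threshold, and the position space correlator has a non-perturbative imaginary part. They suggested that this signals non-locality.

Much has since been learned about two point functions, in $T\bar T$ deformed CFT [4,5], in the long string sector [6,7], and for the tensionless string [8]. Less is known at higher multiplicity. Giribet explained how to express the worldsheet correlators in terms of Liouville theory [3]. In $T\bar T$ deformed CFT there are low order calculations, e.g. [9], and all order proposals such as the shift of external dimensions discussed in [8]. We know of no general result on convergence beyond two points.

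The two point function does not settle the matter. For $n\ge4$ one must integrate over worldsheet moduli. The expansion then involves $\lambda\ln|z_{ij}|$, which is unbounded, and infinitely many string states are exchanged in each channel. This paper addresses two questions:

- (a) Does conformal perturbation theory converge for all $n$, and what limits its range?
- (b) Is there a measure of non-locality that does not depend on the normalization of the operators?

For (a), we find that at tree level the $n$ point function is meromorphic in the $\lambda$ plane cut along $(-\infty,-\lambda_*]$, with $\lambda_*>0$ given by (4.2). Its expansion about $\lambda=0$ thus converges, and determines it for every $\lambda>0$.

For (b), we find that conclusion 2 must be corrected: both quantities are real. What takes its place is a sharp length, (5.4). Little String Theory has long been expected to be non-local on scales of this order [10,11]. We obtain a precise value, and show that no real rescaling of the operators lowers it.

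The results for $n=2,3$ use only the known structure constants of the $AdS_3$ worldsheet theory. For $n\ge4$ we also use the convergence and meromorphy of the sewing expansion of the undeformed worldsheet CFT. This standard input is stated in section 4.1 and is not rederived here.

## 2. The construction

We consider type II string theory on $AdS_3\times\mathcal N$, with $\mathcal N$ compact. The $SL(2,\mathbb R)$ current algebra has level $k$, and its bosonic part has level $k+2$. The deformation is $\delta\mathcal L_{\rm ws}=\lambda J^-\bar J^-$. It can be realized by adding two free superfields, with bottom components $X$, and gauging a pair of null currents [1].

In Euclidean signature, the gauge invariant operators studied in [2] are

$$\hat{\mathcal O}(p)=\int d^2z\,e^{-\varphi-\bar\varphi}\,\Phi_h(p;z)\,e^{i\sqrt\lambda\,p\cdot X}\,\mathcal O(z).\tag{2.1}$$

Here $\Phi_h(p;z)$ is the Fourier transform of the $AdS_3$ primary $\Phi_h(x;z)$. The exponential has weight $\lambda p^2/2$, and $\mathcal O$ is a superconformal primary of $\mathcal N$ with weights $(\Delta_{\mathcal O},\Delta_{\mathcal O})$. In terms of $\nu=2h-1$, the weight of $\Phi_h$ is $(1-\nu^2)/4k$, and the mass-shell condition gives

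$$\nu(\lambda)=\sqrt{\hat\nu^2+2k\lambda p^2},\qquad \hat\nu^2=1+4k\left(\Delta_{\mathcal O}-\tfrac12\right).\tag{2.2}$$

We take $\hat\nu>0$ and use the principal square root throughout. In this notation the two point function of [2] reads

$$G(p^2)=-\nu\left(\frac{\kappa p^2}{4}\right)^{\nu}\frac{\Gamma(1-\nu)\,\Gamma(1-\nu/k)}{\Gamma(1+\nu)\,\Gamma(1+\nu/k)},\tag{2.3}$$

where $\kappa>0$ is a constant that can be changed by shifting the radial coordinate.

On the sphere, correlators of gauge invariant operators are those of the ungauged theory. After the momentum conserving delta function is removed, the $n$ point function takes the form

$$A_n(\lambda)=\int\prod_{i=4}^n d^2z_i\ \prod_{i<j}|z_{ij}|^{2\lambda p_i\cdot p_j}\sum_\alpha R_\alpha(z,\lambda)\,\mathcal D_\alpha H_n\big(p,z;\nu_i(\lambda)\big).\tag{2.4}$$

Here $H_n=\langle\prod_i\Phi_{h_i}(p_i;z_i)\rangle$, and the finite sum over $\alpha$ comes from picture changing. The $\mathcal D_\alpha$ are built from $SL(2)$ generators, which act as differential operators in the momenta at fixed $\nu_i$. The $R_\alpha$ are correlators of fermions, ghosts and operators in $\mathcal N$. They are polynomial in $\lambda$, since the superpartners of $X$ contract in pairs. As in $AdS_3$ [12], divergences of the moduli integral are treated by analytic continuation.

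Following [2], conformal perturbation theory means the expansion in $\lambda$ at fixed $p_i$ and $\kappa$. We take the momenta to be real and non-exceptional:

$$P_I\equiv\sum_{i\in I}p_i\neq0\quad\text{for every non-empty proper subset }I\subset\{1,\dots,n\}.\tag{2.5}$$

This is the usual condition for avoiding infrared singularities in a CFT.

## 3. Three point function in momentum space

We begin with $n=3$, where there are no moduli. One of the operators is in the $(0,0)$ picture. The $AdS_3$ and $X$ parts of the supercurrent each leave a single free fermion, whose expectation value vanishes. Only the $\mathcal N$ part contributes, and it gives a $\lambda$ independent factor $\langle\mathcal O_1\mathcal O_2\,G_{-1/2}\bar G_{-1/2}\mathcal O_3\rangle$. The dependence on the $z_i$ cancels by (2.2).

To write the $AdS_3$ factor, define

$$\xi_0=\tfrac12(1+\nu_1+\nu_2+\nu_3),\qquad \xi_i=\xi_0-\nu_i,\qquad Y(\xi)=\Upsilon_b(b\xi),\qquad b^2=1/k.\tag{3.1}$$

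The function $Y$ is entire. Its zeros are at $\xi=-r-r'k$ and $\xi=1+k+r+r'k$, where $r,r'$ are non-negative integers. Up to a constant and an exponential of $\sum\nu_i$, the position space correlator is [13,14]

$$\frac{Y(\nu_1)Y(\nu_2)Y(\nu_3)}{\prod_{a=0}^3Y(\xi_a)}\ \frac1{|x_{12}|^{2\xi_3}|x_{23}|^{2\xi_1}|x_{31}|^{2\xi_2}}.\tag{3.2}$$

The Fourier transform of the second factor is $16\pi^2\,T\,\prod_i(|p_i|/2)^{\nu_i}/\prod_a\Gamma(\xi_a)$, where

$$T(\nu_1,\nu_2,\nu_3)=\int_0^\infty d\zeta\,\prod_{i=1}^3K_{\nu_i}(|p_i|\zeta).\tag{3.3}$$

This triple-$K$ integral continues to a meromorphic function of the $\nu_i$, with poles only at $1\pm\nu_1\pm\nu_2\pm\nu_3=-2r$ [15]. We obtain

$$A_3(\lambda)=c_{123}\,\prod_{i=1}^3(c|p_i|)^{\nu_i}Y(\nu_i)\ \frac{T(\nu_1,\nu_2,\nu_3)}{\prod_{a=0}^3\Gamma(\xi_a)Y(\xi_a)}\Bigg|_{\nu_i=\nu_i(\lambda)},\tag{3.4}$$

where $c_{123}$ and $c\propto\sqrt\kappa$ are independent of $\lambda$ and of the momenta.

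The singularities can now be read off. The poles of $T$ are at $\xi_a=-r$ and $\xi_a=1+r$. Those of $1/\Gamma Y$ are at $\xi_a=-r-(r'+1)k$ and $\xi_a=1+r+(r'+1)k$. Together they form the set

$$\pm\nu_1\pm\nu_2\pm\nu_3=1+2r+2r'k,\tag{3.5}$$

with independent signs. These are bulk poles in the sense of [16]. None of the equations (3.5) holds identically in $\lambda$, since at large $\lambda$ the left hand side is odd in $\sqrt\lambda$. Hence $A_3$ is meromorphic wherever the three functions $\nu_i(\lambda)$ are holomorphic.

This gives an explicit bound on the radius of convergence $R$. Let $d$ be the distance between the eight numbers $\pm\hat\nu_1\pm\hat\nu_2\pm\hat\nu_3$ and the set $\{1+2r+2r'k\}$. Since ${\rm Re}\,\nu_i\ge0$,

$$|\nu_i(\lambda)-\hat\nu_i|=\frac{2k|\lambda|p_i^2}{|\nu_i(\lambda)+\hat\nu_i|}\le\frac{2k|\lambda|p_i^2}{\hat\nu_i}.\tag{3.6}$$

No pole is reached while the sum of these three shifts is smaller than $d$. Therefore

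$$R\ \ge\ \frac1{2k}\min\left\{\frac{\hat\nu_1^2}{p_1^2},\ \frac{\hat\nu_2^2}{p_2^2},\ \frac{\hat\nu_3^2}{p_3^2},\ \frac{d}{\sum_ip_i^2/\hat\nu_i}\right\}.\tag{3.7}$$

If $d=0$, the momentum space correlator of the undeformed CFT may itself diverge. In that case $A_3$ has at most a pole at $\lambda=0$, and its Laurent series converges in a punctured disk. The same happens to (2.3) for integer $\hat\nu$.

## 4. Higher point functions in momentum space

For $n\ge4$, the points in a subset $I$ can come together, and a string propagates through the resulting tube. It carries momentum $P_I$, a radial momentum, and discrete data $\gamma$, which consist of a state of $\mathcal N$ and all the oscillators. Let $(\Delta_\gamma,\bar\Delta_\gamma)$ be the weights of the discrete data in the $(-1,-1)$ picture. Let $\Delta_I$ be the smallest value of $\max(\Delta_\gamma,\bar\Delta_\gamma)$ among the GSO allowed states of the superconformal families in this channel. Define

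$$\hat\nu_I^2=1+4k\left(\Delta_I-\tfrac12\right),\tag{4.1}$$

and set $\hat\nu_I=\hat\nu_i$ when $I$ or its complement is $\{i\}$.

We assume $\hat\nu_I^2>0$, so that the Breitenlohner–Freedman bound holds strictly. For $\mathcal N=S^3\times T^4$ this is automatic. Every allowed state contains a worldsheet fermion, so $\Delta_I\ge\frac12$ and $\hat\nu_I\ge1$. Finally, let

$$\lambda_*=\min_I\frac{\hat\nu_I^2}{2kP_I^2},\qquad \Omega=\mathbb C\setminus(-\infty,-\lambda_*].\tag{4.2}$$

The result of this section is the following.

*For non-exceptional momenta outside a set of measure zero, $A_n(\lambda)$ is meromorphic on $\Omega$. Its expansion about $\lambda=0$ therefore has a non-zero radius of convergence, and determines $A_n$ for all $\lambda>0$.*

We first treat the $\nu_i$ as variables independent of $\lambda$, using arbitrary local coordinates at the punctures. We evaluate (2.4) for imaginary $\nu_i$, continue the result in the $\nu_i$, and impose (2.2) at the end.

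### 4.1. The integrand near a degeneration

Let $\mu_i=(p_{i,2}+ip_{i,1})/2$, and consider the one-form

$$\beta=\sum_{i=1}^n\frac{\mu_i\,dz}{z-z_i}.\tag{4.3}$$

It has $n-2$ zeros $y_j$. Ribault and Teschner [14] showed that, up to a constant and the choice of $\kappa$,

$$H_n=\prod_i|\mu_i|^{\nu_i-1}\,|\Theta|^2\,\Big\langle\prod_{i=1}^nV_{\alpha_i}(z_i)\prod_{j=1}^{n-2}V_{-1/2b}(y_j)\Big\rangle_{\rm Liouville}.\tag{4.4}$$

Here $\alpha_i=\frac12(b+b^{-1}-b\nu_i)$, and

$$\Theta=\Big(\sum_i\mu_iz_i\Big)\prod_{i<l}z_{il}^{k/2}\prod_{j<l}y_{jl}^{k/2}\prod_{i,j}(z_i-y_j)^{-k/2}.$$

The $y_j$ move with the moduli, so three things must be checked before ordinary Liouville sewing can be applied.

**(1) The zeros stay out of the tubes.** On a degenerate surface, $\beta$ has residue $\pm\sum_{i\in I}\mu_i$ at the node that separates $I$ from its complement. This is non-zero by (2.5). Thus no zero of $\beta$ approaches a node or a puncture.

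On the two sides of a node $e$, choose coordinates $t,t'$ in which $\beta$ is exactly proportional to $dt/t$ and $dt'/t'$, as in Mandelstam's light-cone diagrams [17]. Glue by $tt'=q_e$. The one-forms on the components then glue to $\beta$, and the positions of the $y_j$ on each component are independent of $q_e$. The $q_e$ dependence of (4.4) is therefore given by Liouville sewing, with an internal momentum $\nu_e\in i\mathbb R$. The factor $\Theta$ lowers the Liouville weight by $(k+2)/4$, to $(1-\nu_e^2)/4k$.

**(2) Collisions of zeros are harmless.** When several $y_j$ meet, the leading fusion channel of the degenerate fields behaves as $\prod|y_{jl}|^{-k}$. This is cancelled by $|\Theta|^2$. The other channels are suppressed by positive powers that depend only on $k$. So $H_n$ stays bounded at these loci, and no exponent there depends on $\nu_i$ or $\lambda$.

**(3) The derivatives $\mathcal D_\alpha$ are well defined at fixed momenta.** Near a zero of order $r$, there is a local coordinate in which

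$$\beta=(t^r+a_2t^{r-2}+\dots+a_r)\,dt.$$

On a component with $N$ special points, varying their positions at fixed residues changes $\int\beta$ by $-\sum\mu_i\,\delta z_i/(z-z_i)$ plus a constant. This is an arbitrary polynomial of degree at most $N$, divided by $\prod(z-z_i)$. Its first $r$ Taylor coefficients can be prescribed at all the zeros at once, since that imposes only $N-2$ conditions.

The $a$'s can therefore be included among the coordinates on moduli space. In these coordinates the collision loci do not move with the momenta. A momentum derivative at fixed $z_i$ becomes a derivative at fixed $a$, which is non-singular, plus a smooth vector field on moduli space tangent to the divisors $q_e=0$. Hence $\mathcal D_\alpha H_n$ is a distribution of finite order in the moduli.

Now cover the compactified supermoduli space by finitely many gluing charts and choose a partition of unity. Integration over the odd moduli in a chart is a finite algebraic operation. It leaves only the powers of $q_e$ that belong to GSO allowed states [18]. The amplitude becomes a finite sum of terms

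$$\int_{i\mathbb R}\prod_ed\nu_e\ \sum_\gamma\int dm\prod_e\Big(d^2q_e\,q_e^{L_e-1}\bar q_e^{\bar L_e-1}\Big)\,\chi(q,m)\,F_\gamma(m;\nu,\lambda),\tag{4.5}$$

with

$$L_e=\frac{1-\nu_e^2}{4k}+\frac\lambda2P_e^2+\Delta_{\gamma_e}-\frac12.\tag{4.6}$$

The exponent $\bar L_e$ is defined with $\bar\Delta_{\gamma_e}$, and $L_e-\bar L_e$ is an integer. The variables $m$ are the moduli of the components. The function $\chi$ is smooth and compactly supported, with $|q_e|<\delta$ on its support. The coefficient $F_\gamma$ is a product of correlators on the components, contracted with the inverse metric on the space of states. A chart in the interior has no $q_e$.

We use the following properties of the sewing expansion.

- **(S1)** The $F_\gamma$ are entire in $\lambda$ and meromorphic in $\nu=(\nu_i,\nu_e)$. Their poles lie on a $\gamma$ independent family of hyperplanes $c+u\cdot\nu=0$, with orders bounded independently of $\gamma$. Here $u$ ranges over a finite set of real vectors, and $c$ over a sequence of positive numbers that tends to infinity. Equation (3.5) is an example.
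- **(S2)** For small enough $\delta$, the sum $\sum_\gamma\|F_\gamma\|\prod_e\delta^{{\rm Re}(L_e+\bar L_e)}$ converges and decays faster than any power of ${\rm Im}\,\nu_e$. This holds uniformly for bounded $\nu_i$, $\lambda$ and ${\rm Re}\,\nu_e$, once the finitely many poles in that range are cleared. The norm is that of distributions of a fixed finite order.

The decay in (S2) comes from the Gaussian factor $\delta^{({\rm Im}\,\nu_e)^2/2k}$.

The dependence on $\lambda$ requires no assumption. Apart from powers of $|q_e|$, the Koba–Nielsen factor in (2.4) is the exponential of $\lambda$ times a regular function of the moduli. Its expansion in $q_e$ is entire in $\lambda$, and converges in a region independent of $\lambda$.

What remains of (S1) and (S2) is that sewing converges in $\mathcal N$ and in Liouville theory, and that the Liouville expansion continues meromorphically in the momenta [19]. This is the input mentioned in the introduction, and it already underlies the definition of the amplitudes at $\lambda=0$. For a range of real Liouville momenta, convergence has been proved mathematically [20]. We use it for complex momenta as well, as is done in [12–14].

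### 4.2. The integral over moduli

Consider one tube, and suppose that $\Delta_\gamma\ge\bar\Delta_\gamma$. In the opposite case, exchange $q$ and $\bar q$. The analytic continuation of the $q$ integral is given by integration by parts:

$$\int d^2q\,q^{L-1}\bar q^{\bar L-1}\chi=\frac{(-1)^N}{L(L+1)\cdots(L+N-1)}\int d^2q\,q^{L+N-1}\bar q^{\bar L-1}\,\partial_q^N\chi.\tag{4.7}$$

The integral on the right is holomorphic for ${\rm Re}(L+\bar L)>-N$. By (4.6), each denominator factorizes:

$$L_e+j=\frac{(\sigma-\nu_e)(\sigma+\nu_e)}{4k},\qquad \sigma(\lambda)=\sqrt{1+4k\left(\Delta_{\gamma_e}+j-\tfrac12\right)+2k\lambda P_e^2}.\tag{4.8}$$

If the tube belongs to the channel $I$, then $\sigma(0)\ge\hat\nu_I$. So every $\sigma(\lambda)$ is holomorphic on $\Omega$ and has positive real part there. In particular, for $\lambda\in\Omega$ none of these poles touches the contour $\nu_e\in i\mathbb R$. This is where the gap $\hat\nu_I>0$ is used.

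For bounded $\lambda$ and ${\rm Re}\,\nu_e$, we have ${\rm Re}(L_e+\bar L_e)\ge\Delta_{\gamma_e}+\bar\Delta_{\gamma_e}-{\rm const}$. Since $\mathcal N$ is compact, only finitely many weights in each tube require (4.7). For all the others ${\rm Re}(L_e+\bar L_e)\ge1$, and the integral converges as it stands. The sum over $\gamma$ is then controlled by (S2).

After the $q$ and $m$ integrals, (4.5) thus takes the form $\int f(x,w)\,dx$. The variables $x=(\nu_e)$ run over the imaginary axes, and the parameters are $w=(\nu_i,\lambda)\in\mathbb C^n\times\Omega$. The function $f$ is meromorphic, with denominators $D_a=u_a\cdot x+c_a(w)$ that come from (S1) and (4.8). It has two properties:

- (i) The $u_a$ belong to a finite set of real vectors. The $c_a$ are holomorphic, and ${\rm Re}\,c_a>0$ when the $\nu_i$ are imaginary. As $a\to\infty$, ${\rm Re}\,c_a\to+\infty$ uniformly on compact sets of $w$.
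- (ii) For bounded ${\rm Re}\,x$ and $w$ in a compact set, $f$ times a finite product of the $D_a$ is holomorphic, and decays faster than any power of ${\rm Im}\,x$.

### 4.3. The integral over radial momenta

We now show, by the usual argument for Mellin–Barnes integrals, that integrating over $x_1$ preserves (i) and (ii).

Call the zero of $D_a$ in the $x_1$ plane a left pole if the coefficient of $x_1$ is positive, and a right pole if it is negative. When the $\nu_i$ and the remaining variables $x'$ are imaginary, (i) says that the imaginary axis separates the two kinds.

Near any other value of $({\rm Re}\,x',w)$, choose a vertical line $C$ that avoids all the poles, and define

$$f'=\int_Cf\,dx_1+2\pi i\sum_{\substack{\text{left poles}\\ \text{right of }C}}{\rm Res}\,f\ -\ 2\pi i\sum_{\substack{\text{right poles}\\ \text{left of }C}}{\rm Res}\,f.\tag{4.9}$$

Both sums are finite by (i). By (ii) and Cauchy's theorem, $f'$ does not depend on $C$. It is therefore a single valued continuation of the original integral.

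When two poles of the same kind collide, the sum of their residues stays regular, since it is a contour integral around both. New singularities arise only when a left pole meets a right pole. The denominators of $f'$ are thus the $D_a$ that do not involve $x_1$, together with the positive combinations

$$\frac{D_a}{u_{a,1}}+\frac{D_b}{|u_{b,1}|},\qquad u_{a,1}>0>u_{b,1},\tag{4.10}$$

in which $x_1$ cancels. These again satisfy (i).

Once these denominators are cleared, each residue sum is a combination, with polynomial coefficients, of divided differences of the holomorphic function in (ii). Cauchy's estimates show that these decay rapidly in ${\rm Im}\,x'$. So does the integral over $C$. Hence $f'$ satisfies (ii) as well.

Repeating this step for every tube, we find that $A_n(\nu_i,\lambda)$ is meromorphic on $\mathbb C^n\times\Omega$. Its poles lie on a locally finite family of loci

$$c_0+\sum_iu_i\nu_i+\sum_\sigma v_\sigma\,\sigma(\lambda)=0.\tag{4.11}$$

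Each sum is finite and the $u_i$ are real. The numbers $c_0$ and $v_\sigma$ are non-negative, and not all zero.

It remains to set $\nu_i=\nu_i(\lambda)$. These functions are holomorphic on $\Omega$, so the result is meromorphic unless one of the equations (4.11) holds for all $\lambda$. Suppose that no $\sigma(\lambda)$ has the same branch point as one of the $\nu_i(\lambda)$. This excludes only countably many hypersurfaces in momentum space.

If (4.11) held identically, the monodromy around the branch point of a given $\sigma$ would give $v_\sigma=0$. Square roots with the same branch point cannot cancel, because their coefficients are non-negative. The remaining sum $\sum u_i\nu_i(\lambda)$ is odd in $\sqrt\lambda$ at large $\lambda$, so $c_0=0$ as well. This is a contradiction, which completes the derivation.

### 4.4. The radius of convergence

Whether a locus (4.11) passes through $\lambda=0$ depends on the spectrum and not on the momenta. If none does, $A_n$ is holomorphic at $\lambda=0$ for all non-exceptional momenta. Derivatives with respect to $\lambda$ and $\nu_i$ commute with the steps above. The Taylor coefficients are therefore the ones obtained by expanding (2.4) first and integrating in the undeformed theory afterwards. If some locus does pass through the origin, finitely many negative powers of $\lambda$ may also appear, as for $n=2,3$.

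In either case, the series converges at least up to the smaller of $\lambda_*$ and the distance to the nearest non-zero solution of (4.11). For $\mathcal N=S^3\times T^4$, the only singularities in the disk

$$|\lambda|<\frac1{2k\max_IP_I^2}\tag{4.12}$$

are poles, whatever the number and type of operators (2.1).

The internal channels in (4.2) are a new feature of $n\ge4$. To see how they produce branch points, consider the exchange of a single bulk scalar with non-derivative cubic couplings. The radial wavefunctions in $\mathcal M_3$ are those of $AdS_3$ with the shifted indices (2.2). Up to leg factors, the diagram is

$$W(\sigma)=\int_0^\infty d\zeta\,d\zeta'\prod_{i=1,2}K_{\nu_i}(|p_i|\zeta)\ I_\sigma(|P|\zeta_<)\,K_\sigma(|P|\zeta_>)\prod_{i=3,4}K_{\nu_i}(|p_i|\zeta'),\tag{4.13}$$

where $P=p_1+p_2$. The identity $I_{-\sigma}-I_\sigma=\frac2\pi\sin(\pi\sigma)K_\sigma$ gives

$$W(-\sigma)-W(\sigma)=\frac2\pi\sin(\pi\sigma)\,T(\nu_1,\nu_2,\sigma)\,T(\nu_3,\nu_4,\sigma).\tag{4.14}$$

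Thus $W$ generically contains a term linear in $\sigma$, and has a square root branch point where $\sigma(\lambda)=0$.

When heavy operators exchange a light state, this branch point lies much closer to the origin than those of the external legs. The radius found in [2] then no longer applies. It also follows that $W$ cannot be obtained from the corresponding $AdS_3$ diagram by shifting only the external dimensions.

## 5. Spectral density and the scale of non-locality

We turn to question (b). In this section $\lambda>0$, and we write $a=2k\lambda$, so that $\nu^2=\hat\nu^2+ap^2$.

### 5.1. Spectral density

The spectral density is the discontinuity of the two point function across the timelike axis, $\rho(M)=\frac1\pi{\rm Im}\,G(-M^2-i0)$. For $M<M_0=\hat\nu/\sqrt a$, the index $\nu$ is real. Away from poles, only $(p^2)^\nu$ contributes, and

$$\rho=\frac{\Gamma(1-\nu/k)}{\Gamma(1+\nu/k)\,\Gamma(\nu)^2}\left(\frac{\kappa M^2}4\right)^\nu,\qquad\nu=\sqrt{\hat\nu^2-aM^2}.\tag{5.1}$$

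This agrees with [2], where it was obtained by summing the perturbation series. The complex density of [2] is the continuation of (5.1) to $M>M_0$.

That continuation is not the discontinuity of $G$, because for $M>M_0$ the index $\nu$ also jumps across the axis. Setting $\nu=-is$ in (2.3), with $s=\sqrt{aM^2-\hat\nu^2}$, gives instead

$$\rho=\frac s\pi\,e^{-\pi s}\cos\left[2\arg\Gamma(1+is)+2\arg\Gamma\left(1+\frac{is}k\right)-s\ln\frac{\kappa M^2}4\right].\tag{5.2}$$

This is real. Likewise, $G$ is real and even for Euclidean momenta, so its Fourier transform is real for any real prescription at its poles.

However, (5.2) is not positive, and $G$ has poles at spacelike momenta. Both features depend on the normalization. As explained in [2], contact terms allow rescalings $\hat{\mathcal O}(p)\to f(p^2)\hat{\mathcal O}(p)$, which replace $G$ by $G_f=f^2G$. We allow any $f\not\equiv0$ that is real for Euclidean momenta, as hermiticity requires, and look for a property common to all such choices.

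### 5.2. A lower bound in position space

In a local theory, the position space two point function has the representation

$$g(y)=\frac1{2\pi}\int_0^\infty dM^2\,\rho(M)\,K_0(M|y|)\tag{5.3}$$

for all $y\ne0$. Let $k\ge2$ be an integer, as it is for $\mathcal N=S^3\times T^4$. Suppose that $G_f$ is tempered, and that its Fourier transform is given for $|y|>L$ by an absolutely convergent integral (5.3). We do not require $\rho$ to be positive, or even real. We will show that

$$L\ \ge\ \ell_*\equiv\pi\left(1-\frac1k\right)\sqrt{2k\lambda}.\tag{5.4}$$

In the asymptotic coordinates of the linear dilaton region, $\lambda=\alpha'/2$ and the inverse Hagedorn temperature is $\beta_H=2\pi\sqrt{k\alpha'}$. Thus $\ell_*=(1-1/k)\beta_H/2$.

The first step is a bound on the growth of $G_f$. Take $L'>L$ and split $g$ at $|y|=L'$. The inner part has compact support. By the Paley–Wiener theorem, its transform is entire in $p^2$ and bounded by a polynomial times $e^{L'|p|}$. For $p\neq0$, the transform of the outer part is

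$$L'\int dM^2\,\rho(M)\,\frac{MJ_0(pL')K_1(ML')-pJ_1(pL')K_0(ML')}{p^2+M^2}.\tag{5.5}$$

This converges absolutely because $L'>L$. Hence $G_f$ is holomorphic in the $p^2$ plane cut along the negative axis.

Fix an integer $N>\hat\nu$. In the half plane ${\rm Re}\,\nu\ge N$ we have $|p^2+M^2|\ge(N-\hat\nu)^2/a$ and $|p|\le(|\nu|+\hat\nu)/\sqrt a$. It follows that, for some constants $C$ and $r$,

$$|G_f|\le C\,|\nu|^r\,e^{L'|\nu|/\sqrt a}\qquad({\rm Re}\,\nu\ge N).\tag{5.6}$$

The second step is to locate zeros. By (2.3), $G$ has a simple pole at every integer $\nu\ge N$ that is not a multiple of $k$, and so it changes sign there. Since $f^2\ge0$, the function $G_f$ is non-negative on one side of such a point and non-positive on the other. We have just seen that $G_f$ is continuous, so it vanishes there. Consequently $G_f\sin(\pi\nu/k)$ vanishes at every integer $\nu\ge N$.

Finally, we use Carlson's theorem [21]. It states that a function holomorphic in a right half plane, bounded there by $Ce^{\tau|\nu|}$ with $\tau<\pi$, and zero at the integers, vanishes identically. Since $G_f\not\equiv0$, (5.6) requires $L'/\sqrt a+\pi/k\ge\pi$. Letting $L'\to L$ gives (5.4).

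### 5.3. A normalization that attains the bound

Let $\hat\nu$ be non-integer and lie in the unitary range $0<\hat\nu<k$. Choose $\kappa=4a$ and

$$f=\frac{\sqrt k\ \Gamma(1+\nu/k)}{\Gamma(1-\nu)\,(\nu+\hat\nu)^{\nu}}.\tag{5.7}$$

This function of $\lambda p^2$ is analytic on the whole Euclidean axis and non-zero at $p=0$. It is therefore one of the rescalings allowed in [2]. Using $ap^2=(\nu-\hat\nu)(\nu+\hat\nu)$ and the reflection formula for $\Gamma$, we find

$$G_f=-\nu\,\frac{\sin\pi\nu}{\sin(\pi\nu/k)}\left(\frac{\nu-\hat\nu}{\nu+\hat\nu}\right)^{\nu}.\tag{5.8}$$

For integer $k$ the ratio of sines is a trigonometric polynomial, so there are no poles.

Below the threshold, the last factor in (5.8) has phase $e^{-i\pi\nu}$. Above it, $\nu=-is$ and the same factor equals $e^{-2s\arctan(\hat\nu/s)}$. The spectral density is

$$\rho_f(M)=\begin{cases}\dfrac{\nu\,\sin^2\pi\nu}{\pi\sin(\pi\nu/k)}\left(\dfrac{\hat\nu-\nu}{\hat\nu+\nu}\right)^{\nu},&M<M_0,\\[3ex] \dfrac{s\,\sinh\pi s}{\pi\sinh(\pi s/k)}\ e^{-2s\arctan(\hat\nu/s)},&M>M_0.\end{cases}\tag{5.9}$$

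It is non-negative everywhere, and grows like $Me^{\ell_*M}$.

To pass to position space, note that the last factor in (5.8) is bounded for ${\rm Re}\,p\ge0$, and that $\nu=\sqrt a\,p+O(1)$ there. Hence

$$|G_f|\le C(1+|p|)\,e^{\ell_*|{\rm Im}\,p|}.\tag{5.10}$$

In particular $G_f$ is tempered. Its Fourier transform is the $\epsilon\to0^+$ limit of

$$\frac1{2\pi}\int_0^\infty p\,dp\,J_0(p|y|)\,G_f\,e^{-\epsilon p}.$$

Write $J_0=\frac12(H_0^{(1)}+H_0^{(2)})$, and rotate the two terms to the positive and negative imaginary axes. For $|y|>\ell_*$, the arcs at infinity vanish by (5.10), and dominated convergence removes $\epsilon$. Since $H_0^{(1)}(ix)=-H_0^{(2)}(-ix)=\frac2{i\pi}K_0(x)$, the two terms combine into

$$g_f(y)=\frac1{2\pi}\int_0^\infty dM^2\,\rho_f(M)\,K_0(M|y|),\qquad|y|>\ell_*.\tag{5.11}$$

So the bound (5.4) is sharp. Beyond $\ell_*$ the correlator is real and positive, and has the form familiar from unitary field theory. As $|y|$ decreases to $\ell_*$, it diverges like $(|y|-\ell_*)^{-5/2}$, by the large $M$ behavior of (5.9).

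## 6. Discussion

We have seen that the convergence found in [2] extends to every tree level correlator of the operators (2.1). The reason is a gap. Each state that can propagate in a given channel reaches the linear dilaton continuum only at a finite, negative value of $\lambda P_I^2$. The positive $\lambda$ axis lies inside the domain of meromorphy, so the infrared expansion fixes these correlators at arbitrarily large Euclidean momenta, with no non-perturbative ambiguity.

We have also seen that the spectral density is real, and that a suitable normalization makes it positive. The non-locality that no real rescaling removes is the length $\ell_*$. It comes from the sign changes of (2.3) at integer $\nu$. The poles responsible for them were regarded as kinematic in [2]. They can be rescaled away, but only at the price of zeros, and the zeros force exponential growth at timelike momenta. The term $-1/k$ in (5.4) is a string effect. It arises because $\Gamma(1-\nu/k)$ turns every $k$-th pole into a double pole.

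Our analysis is confined to the sphere. At higher genus the momenta in some tubes are integrated over, so the analog of $\lambda_*$ is not bounded away from zero. This suggests that convergence fails at the next order in the string coupling, but we have not shown it.

We also considered only unflowed (NS,NS) scalars. It would be interesting to treat the stress tensor and the spectrally flowed operators of [6,8]. For the latter, the dimension is linear in $\lambda p^2$, and the analytic structure may be different. They are the natural operators to compare with $T\bar T$ deformed CFT, where one can ask the same two questions.

## References

[1] A. Giveon, N. Itzhaki and D. Kutasov, "$T\bar T$ and LST," arXiv:1701.05576; "A solvable irrelevant deformation of $AdS_3/CFT_2$," arXiv:1707.05800.

[2] M. Asrat, A. Giveon, N. Itzhaki and D. Kutasov, "Holography beyond AdS," arXiv:1711.02690.

[3] G. Giribet, "$T\bar T$-deformations, AdS/CFT and correlation functions," arXiv:1711.02716.

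[4] J. Cardy, "$T\bar T$ deformation of correlation functions," arXiv:1907.03394.

[5] O. Aharony and N. Barel, "Correlation functions in $T\bar T$-deformed conformal field theories," arXiv:2304.14091.

[6] W. Cui, H. Shu, W. Song and J. Wang, "Correlation functions in the TsT/$T\bar T$ correspondence," arXiv:2304.04684.

[7] S. Chakraborty, S. Georgescu and M. Guica, "States, symmetries and correlators of $T\bar T$ and $J\bar T$ symmetric orbifolds," arXiv:2306.16454.

[8] A. Dei and K. Naderi, "$T\bar T$ correlators from tensionless strings," arXiv:2606.12172.

[9] B.-R. Li, S. He and Y.-X. Liu, "Correlators in $T\bar T$ and root-$T\bar T$ deformed CFTs," arXiv:2604.14939.

[10] A. W. Peet and J. Polchinski, "UV/IR relations in AdS dynamics," hep-th/9809022; S. Minwalla and N. Seiberg, "Comments on the IIA NS5-brane," hep-th/9904142.

[11] A. Kapustin, "On the universality class of little string theories," hep-th/9912044.

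[12] J. Maldacena and H. Ooguri, "Strings in $AdS_3$ and the $SL(2,R)$ WZW model. Part 3: Correlation functions," hep-th/0111180.

[13] J. Teschner, "On structure constants and fusion rules in the $SL(2,C)/SU(2)$ WZNW model," hep-th/9712256; "Operator product expansion and factorization in the $H_3^+$ WZNW model," hep-th/9906215.

[14] S. Ribault and J. Teschner, "$H_3^+$-WZNW correlators from Liouville theory," hep-th/0502048.

[15] A. Bzowski, P. McFadden and K. Skenderis, "Implications of conformal invariance in momentum space," arXiv:1304.7760; "Scalar 3-point functions in CFT: renormalisation, beta functions and anomalies," arXiv:1510.08442.

[16] O. Aharony, A. Giveon and D. Kutasov, "LSZ in LST," hep-th/0404016.

[17] S. Mandelstam, "Interacting-string picture of dual-resonance models," Nucl. Phys. B **64** (1973) 205.

[18] E. Witten, "Superstring perturbation theory revisited," arXiv:1209.5461, section 6.

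[19] J. Teschner, "Liouville theory revisited," hep-th/0104158.

[20] C. Guillarmou, A. Kupiainen, R. Rhodes and V. Vargas, "Segal's axioms and bootstrap for Liouville theory," arXiv:2112.14859.

[21] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press (1939), section 5.8.
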